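# On Morin configurations of extremal cardinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite Morin configurations of $n$-spaces for arbitrary $n$. These are the finite families of pairwise incident $n$-spaces of a complex projective space to which no further $n$-space can be added. Their maximal cardinality is shown to be $(n\sqrt e/4)^{n^2}e^{o(n^2)}$, in every $\mathbb P^N$ with $N\ge 2n+1$. Their minimal cardinality is shown to be exactly $2n+3$ for all large $n$. The first result rests on a bound, independent of the ambient space, for the number of isolated transversals to an arbitrary family of linear spaces. The second is obtained by projecting tangent spaces of a Veronese variety. In particular the families of $3g-3$ spaces which Kapustka and Verra attach to graph curves are never of maximal cardinality for $g\geq 7$.

## 1. Introduction

We work over the complex field. Let $F$ be a set of pairwise incident $n$-spaces of $\mathbb P^N$, with $N>n\ge1$. Following Morin, we call $F$ *complete* if no $n$-space outside $F$ meets all its members.

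**Definition 1.1.** *A Morin configuration is a complete set of pairwise incident $n$-spaces.*

We always count members, so that the scheme structure considered in [KV] plays no role. Finite configurations can exist only if $N\ge 2n+1$.

In 1930 Morin classified the irreducible families of pairwise incident planes and left the finite configurations open [M1]. Later he studied irreducible families of $n$-spaces [M2], see also [S]. For planes the finite case is by now well developed. Dolgachev and Markushevich related configurations of $10$ planes to Enriques surfaces [DM]. O'Grady proved that a finite configuration either is the one of $7$ planes modelled on the Fano plane, or spans $\mathbb P^5$ and has at most $20$ members [O]. A configuration of $20$ planes was found in [DGKKW], and Kapustka and Verra proved that it is unique [KV].

The paper [KV] ends by turning to higher dimension. To a canonical graph curve of genus $g$ it attaches $3g-3$ pairwise incident $n$-spaces, $n=g-4$, in a projective space of dimension $\binom{n+2}2-1$. It asks how large a finite configuration of $n$-spaces can be there, and whether these families are configurations of maximal cardinality. We consider both ends of the range.

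**Problem 1.2.** *Find the greatest and the least cardinality of a finite Morin configuration of $n$-spaces.*

Put $k=n+1$, and let $D_k$ be the degree of the Grassmannian of $n$-spaces of $\mathbb P^{2n+1}$. Let $M(n,N)$ be the greatest cardinality of a finite Morin configuration of $n$-spaces of $\mathbb P^N$.

**Theorem 1.3.** *There is an absolute constant $C$ such that, for all large $n$ and all $N\ge 2n+1$,*
$$k^{-k}D_k\ \le\ M(n,N)\ \le\ D_k\exp\Big(Ck^2\,\frac{\log\log k}{\log k}\Big).$$
*In particular, uniformly in $N$,*
$$M(n,N)=\Big(\frac{\sqrt e}{4}\,n\Big)^{n^2}e^{o(n^2)} .$$

**Theorem 1.4.** *Every finite Morin configuration of $n$-spaces has at least $2n+3$ members. If $n$ is large and $2n+3\le m\le n^{3/2}$, there is one with exactly $m$ members, spanning a projective space of dimension $\binom{n+3}2-m-1$.*

A finite configuration stays complete when the ambient space is enlarged, so both theorems apply to the space considered in [KV]. Thus $3g-3=3n+9$ is within a constant factor of the minimum, and very far from the maximum. The proofs involve three kinds of geometry.

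(1) *Schubert's enumerative problem.* We take $n(n+1)$ general $n$-spaces in a hyperplane of $\mathbb P^{2n+1}$, and we join their transversal $(n-1)$-spaces to a point outside it. In section 3 we show that the result is a Morin configuration for every $n\ge3$. It has $474$ members for $g=7$ and $1662824$ for $g=8$, against $18$ and $21$ for graph curves.

(2) *Excess intersections.* The upper bound does not need pairwise incidence. In section 4 we prove the following.

**Theorem 1.5.** *Let $n$ be large and let $\mathcal A$ be any family of $n$-spaces in any projective space. The variety of $n$-spaces meeting all members of $\mathcal A$ has at most $D_k\exp(Ck^2\log\log k/\log k)$ isolated points.*

Since $k^2$ general $n$-spaces of $\mathbb P^{2n+1}$ have $D_k$ transversals, only the error term can be improved. The analogous bound for $k$-element sets is the bound $k^k$ of Erdős and Lovász [EL]. It is now known to be sharp up to a factor $\exp(k^{1/2+o(1)})$, see [FWYZ]. We borrow their idea of building a transversal one point at a time. Combined with Bézout's theorem, this idea gives $k^{k^2}$, which is too large by a factor of about $(4/\sqrt e)^{k^2}$. We remove that factor by measuring every step a second time, in a general projection of the ambient space.

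(3) *Tangent spaces of a Veronese variety.* These form one of Morin's infinite families. We project $m$ of them from one suitably chosen point of each, so that exactly these $m$ drop in dimension. In sections 5, 6 and 7 we show that the resulting family is complete. There is no such example made of coordinate subspaces with $2k+1$ members, since a maximal intersecting family of $k$-sets has at least $3k$ members for $k\geq4$ [DDFL].

*Further notations.* From now on we use vector spaces. A $k$-space is a vector subspace of dimension $k$, and two subspaces *meet* if their intersection is not zero. $G(k,V)$ is the Grassmannian of $k$-spaces of $V$, and $\langle X\rangle$ is the span of $X$. Implied constants are absolute.

## 2. Transversals and degrees of Grassmannians

Let $\dim V>k\ge2$. For $\mathcal A\subset G(k,V)$ we consider the closed set
$$\mathcal A^\sharp:=\{B\in G(k,V)\mid B\cap A\ne0\ \text{ for all } A\in\mathcal A\}.$$
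Then $F$ is a Morin configuration if and only if $F^\sharp=F$.

**Lemma 2.1.** *Let $P\subset V$ be a subspace of dimension $<k$.*

1. *If $P$ meets all members of $\mathcal A$, no $k$-space containing $P$ is isolated in $\mathcal A^\sharp$.*
2. *If $P$ meets all members of $\mathcal A$ with at most one exception, $\mathcal A^\sharp$ is infinite.*

*Proof.* The $k$-spaces containing $P$ form an irreducible variety of positive dimension, which gives (1). For (2) we can assume $\dim P=k-1$. By (1) we can also assume that some member $A$ misses $P$. Then the spaces $P+\langle x\rangle$, $0\neq x\in A$, are infinitely many points of $\mathcal A^\sharp$. ∎

Let $F$ be a finite Morin configuration in $V$, and let $V\subset V_1$. If a $k$-space $B\subset V_1$ meets all members of $F$, so does $B\cap V$. By the lemma $B\subset V$. Hence *$F$ is a Morin configuration in $V_1$ as well.*

**Proposition 2.2.** *A finite Morin configuration $F$ has at least $2k+1$ members.*

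*Proof.* Any two members have a common nonzero vector. If $|F|\le2k-1$, then $k-1$ vectors suffice to meet all members but one, against lemma 2.1.

Let $|F|=2k$. No three members have a common nonzero vector. Otherwise this vector and $k-2$ further ones would again meet all members but one. Now split $F$ into $k$ pairs and choose a nonzero vector in the intersection of each pair. The span of these vectors meets all members. So it has dimension $k$ and is a member $A$ of $F$. The vector chosen for a pair not containing $A$ then lies in three members, a contradiction. ∎

The Plücker degree of $G(k,\mathbb C^{k+b})$ is given by Schubert's formula [F, 14.7]:
$$d(k,b)=\frac{(kb)!}{\prod_{i=1}^k\prod_{j=1}^b(i+j-1)} .$$
In particular $D_k=d(k,k)$ and
$$\frac{d(k,b+1)}{d(k,b)}=\prod_{i=1}^k\frac{kb+i}{b+i}\le k^k. \tag{2.1}$$
Stirling's formula and the equality $\int_0^1\!\int_0^1\log(x+y)\,dx\,dy=\log4-\frac32$ give
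$$\log D_k=k^2\log k-\big(\log4-\tfrac12\big)k^2+O(k\log k). \tag{2.2}$$

## 3. Schubert problems and configurations of higher cardinality

Let $k\ge4$ and $V=W\oplus\langle z\rangle$, with $\dim W=2k-1$. Put $r=k(k-1)$ and choose general $k$-spaces $A_1,\dots,A_r\subset W$. We denote Plücker vectors by the corresponding small letters and put
$$L:=\langle a_1,\dots,a_r\rangle\subset\wedge^kW .$$
The wedge product identifies $\wedge^kW$ with the dual of $\wedge^{k-1}W$. The hyperplane $a_i$ cuts on $G(k-1,W)$ the spaces meeting $A_i$, and $\dim G(k-1,W)=r$. By Kleiman's transversality theorem [K], these $r$ hyperplanes cut a reduced finite scheme $\mathcal B$. It has $d(k,k-1)$ points.

**Lemma 3.1.**

1. *Every linear form vanishing on $\mathcal B$ belongs to $L$.*
2. *The only decomposable vectors of $L$ are the multiples of the $a_i$.*
3. *No $B\in\mathcal B$ is contained in some $A_i$.*

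*Proof.* (1) The homogeneous coordinate ring of a Grassmannian is Cohen–Macaulay [H]. So its quotient by $a_1,\dots,a_r$ is Cohen–Macaulay of dimension one. This quotient is generically reduced, hence reduced, and it is the coordinate ring of $\mathcal B$.

(2) We use the trisecant lemma [CC]. It says that, if an irreducible nondegenerate projective variety has codimension at least $r$, the span of $r$ general points of it contains no further point of it. The codimension of $G(k,W)$ is $\binom{2k-1}k-1-r$, which is at least $r$ for $k\ge4$.

(3) The hyperplanes of $A_i$ form a family of dimension $k-1$. The other $r-1>k-1$ general conditions have no solution in it, again by [K]. ∎

**Theorem 3.2.** *The family*
$$F:=\{A_1,\dots,A_r\}\cup\{B\oplus\langle z\rangle\mid B\in\mathcal B\}$$
*is a Morin configuration in $V$, of cardinality $d(k,k-1)+k(k-1)$.*

*Proof.* Two $k$-spaces of $W$ always meet, so the members are pairwise incident. Let $E\in F^\sharp$.

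If $E\subset W$, it meets every $B\in\mathcal B$. Its Plücker vector is then in $L$ by (1), and $E$ is one of the $A_i$ by (2).

Otherwise $B:=E\cap W$ has dimension $k-1$ and meets every $A_i$. Thus $B\in\mathcal B$, and $E=B\oplus\langle z+y\rangle$ with $y\in W$. For each $B'\in\mathcal B$ we have
$$0=b\wedge(z+y)\wedge b'\wedge z=b\wedge y\wedge b'\wedge z .$$
So $b\wedge y\in L$ by (1). If $b\wedge y\ne0$, then $B+\langle y\rangle$ is one of the $A_i$ by (2), against (3). Hence $y\in B$ and $E=B\oplus\langle z\rangle$. ∎

By (2.1) and section 2, this proves the lower bound in theorem 1.3.

**Remark 3.3.** Adding a common point to the transversals of a family is also the pattern of the recursive example for sets in [EL]. For planes our construction fails, because $L$ then cuts a quintic Del Pezzo surface on $G(3,W)$.

## 4. The number of isolated transversals

We start with two forms of the refined Bézout inequality, cf. [F, chapter 12]. In both, $Y$ is an irreducible projective variety and $\eta$ is a product of $q$ nef divisor classes on it.

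**Lemma 4.1.** *Let $L$ be a nef line bundle. Let $Z$ run over the irreducible components, of dimension $\ge q$, of the common zero set of some sections of $L$. If $q\le \dim Y$, then*
$$\sum_Z\eta\, L^{\dim Z-q}\cdot Z\le\eta\, L^{\dim Y-q}\cdot Y .$$

*Proof.* This is clear if all the sections vanish on $Y$, or if $\dim Y=q$. Otherwise one of them has a divisor $\sum m_iY_i$ with $m_i\ge1$. Each $Z$ lies in some $Y_i$ and is a component of the zero set there. We conclude by induction on the dimension. ∎

**Lemma 4.2.** *Let $L_1,\dots,L_j$ be globally generated line bundles, and consider a map from $\bigoplus L_i^{-1}$ to a trivial bundle. Let $Z$ run over the components, of codimension $c=\dim Y-q$, of the locus where the map is not injective on fibres. Then*
$$\sum_Z\eta\cdot Z\le\sum_{|\beta|=c}\eta\, L_1^{\beta_1}\cdots L_j^{\beta_j}\cdot Y .$$

*Proof.* Let $\tilde Y$ be the bundle of lines of $\bigoplus L_i^{-1}$. The class $\xi=\mathcal O_{\tilde Y}(1)$ is nef, and the lines killed by the map are the common zeros of some sections of $\xi$.

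Each $Z$ is dominated by a component $\tilde Z$ of this zero set whose general fibre is a linear space $\mathbb P^f$. Therefore $\eta\,\xi^f\cdot\tilde Z=\eta\cdot Z$. By lemma 4.1 the sum of these numbers is at most $\eta\,\xi^{j-1+c}\cdot\tilde Y$. Finally, $\xi^{j-1+c}$ pushes forward to the part of degree $c$ of $\prod(1-L_i)^{-1}$. ∎

Now we fix any $\mathcal A\subset G(k,V)$ and attach to it a rooted tree. A *node of level $j$*, $0\le j\le k$, consists of members $A_1,\dots,A_j$ of $\mathcal A$ and of an irreducible closed set
$$X\subset\mathbb P(A_1)\times\dots\times\mathbb P(A_j)$$
whose general point is *independent*. By this we mean that the span $P_x$ of $x=(x_1,\dots,x_j)$ has dimension $j$. The root is the node of level $0$, a point.

A node is *terminal* if $P_x$ meets all members of $\mathcal A$ for every independent $x\in X$. If $X$ is not terminal, we fix a member $A$ which misses $P_x$ for general $x$. We consider the proper closed subset
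$$\Delta:=\{x\in X\mid x_1,\dots,x_j\text{ are dependent modulo }A\}.$$
The children of $X$ are of two kinds:

- the *cuts*, which are the components $Z$ of $\Delta$ containing an independent point;
- if $j<k$, the *extension* $X\times\mathbb P(A)$.

A branch contains at most $k$ extensions, and the codimensions of its cuts add up to at most $k(k-1)$. So the tree is finite, of depth at most $k^2$.

**Lemma 4.3.** *The number of isolated points of $\mathcal A^\sharp$ is at most the number of terminal nodes of level $k$.*

*Proof.* Let $B$ be isolated. We descend the tree, keeping an independent point $x\in X$ with $P_x\subset B$. If $P_x$ meets $A$, we pass to a cut containing $x$. If not, then $j<k$ because $B$ meets $A$. In this case we pass to the extension, adding to $x$ a point of $\mathbb P(A\cap B)$.

At the terminal node so reached we have $j=k$ and $P_x=B$, by lemma 2.1. The independent points $y\in X$ form an irreducible set, which $y\mapsto P_y$ maps into $\mathcal A^\sharp$. Since $B$ is isolated, this map is constant. So the node determines $B$. ∎

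We give every node two weights. Let $h_i$ be the hyperplane class of $\mathbb P(A_i)$. The first weight is
$$\mu(X):=\sum_{|\alpha|=\dim X}h^\alpha\cdot X\ \ge1 .$$
For the second, fix an integer $s\ge1$ and a space $V'$ of dimension $2k+s-1$. Choose a linear map $\pi:V\to V'$ which is general with respect to the whole tree. Let $X^\circ\subset X$ be the dense open set where $\dim\pi P_x=j$. Let $Y_X\subset X\times G(k,V')$ be the closure of the Grassmann bundle
$$\{(x,B')\mid x\in X^\circ,\ \pi P_x\subset B'\}.$$
Denoting by $H$ the Plücker class of $G(k,V')$, we put
$$\nu(X):=\sum_{|\alpha|\le\dim Y_X}h^\alpha H^{\dim Y_X-|\alpha|}\cdot Y_X .$$
At the root, $\mu=1$ and $\nu=d(k,k+s-1)$. At level $k$ the projection $Y_X\to X$ is birational, so that $\nu(X)\ge\mu(X)\ge1$.

We call a cut *small* if its codimension is at most $s$, and *large* otherwise. We put $b_c:=\binom{k+c-1}c$.

**Proposition 4.4.** *Let $X$ be a node which is not terminal.*

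1. *For each $c$, the cuts $Z$ of codimension $c$ satisfy $\sum\mu(Z)\le b_c\,\mu(X)$ and $\sum\nu(Z)\le b_c\,\nu(X)$.*
2. *The small cuts, of all codimensions together, satisfy $\sum\nu(Z)\le\nu(X)$.*
3. *The extension $X^+$ satisfies $\mu(X^+)=\mu(X)$ and $\nu(X^+)\le k\,\nu(X)$.*

*Proof.* (1) We apply lemma 4.2 to the map $\bigoplus\mathcal O(-h_i)\to(V/A)\otimes\mathcal O$, on $X$ and on $Y_X$. On $Y_X$ each $Y_Z$ is a component of codimension $c$ of the degeneracy locus, because $Y_X$ is a Grassmann bundle over $X^\circ$. Then we sum over $\alpha$, and note that there are at most $b_c$ monomials $h^\beta$ of degree $c$.

(2) Let $\Delta_\pi\supset\Delta$ be the set where $\pi x_1,\dots,\pi x_j$ are dependent modulo $\pi A$. For fixed $x\notin\Delta$, the maps $\pi$ which are not injective on $P_x\oplus A$ form a set of codimension $s+k-j\ge s$. As $\pi$ is general,
$$\dim(\Delta_\pi\smallsetminus\Delta)\le\dim X-s .$$
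Hence every small cut $Z$ is a component of $\Delta_\pi$.

Let $\Sigma\subset Y_X$ be the locus where $B'$ meets $\pi A$. It is the common zero set of some sections of $H$. Over $X^\circ\cap\Delta_\pi$ it contains the whole fibres. Over $X\smallsetminus\Delta_\pi$ it is empty if $j=k$, and it is a bundle of Schubert varieties of codimension $s$ if $j<k$. Since $Y_Z$ has codimension at most $s$, it is a component of $\Sigma$. Now we apply lemma 4.1 with $\eta=h^\alpha$ and sum over $\alpha$.

(3) The first equality is clear. Let $0\le a\le k-1$, and let $A'\subset A$ be a general subspace of codimension $a$. The class $h_{j+1}^a\cdot Y_{X^+}$ is represented by the closure of the Grassmann bundle over $(X\smallsetminus\Delta_\pi)\times\mathbb P(A')$.

Forgetting $x_{j+1}$ maps this variety birationally onto a subvariety $\Sigma'\subset Y_X$ of codimension $s+a$. Over $X\smallsetminus\Delta_\pi$, this $\Sigma'$ is the Schubert bundle where $B'$ meets $\pi A'$. Thus $\Sigma'$ is a component of the common zero set of some sections of $H$. For every monomial $\eta$ in $h_1,\dots,h_j,H$ of the right degree, lemma 4.1 gives
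$$\eta\, h_{j+1}^a\cdot Y_{X^+}=\eta\cdot\Sigma'\le\eta\, H^{s+a}\cdot Y_X .$$
Summing over $\eta$ and over the $k$ values of $a$, we obtain (3). ∎

*Proof of theorem 1.5.* We take $s=\lceil k/\log^2k\rceil$ and put $\rho=6\log^2k$. We have $b_c\le k^c$ for every $c$, and
$$b_c\le\Big(\frac{e(k+c)}c\Big)^c\le\rho^c\qquad\text{for }c>s .$$

To a terminal node of level $k$ we attach a word describing its branch. For each step, the word records whether it is an extension, a small cut or a large cut. In the last case it also records the codimension. The word has length at most $k^2$, and at most $k+k^2/s$ of its letters are not small cuts. So there are at most $\exp O(k\log^3k)$ words.

Fix a word, and let $q$ be the total codimension of its large cuts. Let $R$ be the number of terminal nodes with this word. Applying proposition 4.4 to $\nu$ one step at a time, and then (2.1), we obtain
$$R\le k^k\rho^q\,d(k,k+s-1)\le k^{ks}\rho^qD_k. \tag{4.1}$$
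On the other hand, the codimensions of the small cuts can be prescribed in at most $2^{k^2}$ ways. Applying the proposition to $\mu$, we obtain
$$R\le2^{k^2}k^{k^2-q}\rho^q. \tag{4.2}$$

If $q\le3k^2/\log k$, then (4.1) gives $R\le D_k\exp O(k^2\log\log k/\log k)$. If $q>3k^2/\log k$ and $k$ is large, then (4.2) and (2.2) give
$$\log R\le k^2\log k-2k^2\le\log D_k .$$
Summing over the words and using lemma 4.3, the theorem follows. ∎

All members of a finite Morin configuration $F$ are isolated in $F^\sharp=F$. Together with section 3 and (2.2), this completes the proof of theorem 1.3.

**Remark 4.5.** In $\mathbb P^{2n+1}$ lemma 4.1 directly gives $M(n,2n+1)\le D_k$. So in this case the maximum is determined up to a factor $k^k$.

## 5. Projected Veronese configurations

From now on $k$ is large and $2k+1\le m\le k^{3/2}$. We put
$$g:=\lceil\sqrt m\,\rceil,\qquad u_0:=\lfloor m^{2/3}\rfloor\le k .$$
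We split a set $\Gamma$ of $m$ indices into blocks $\Gamma_1,\dots,\Gamma_g$, each having at most $g$ elements. In a vector space $U$ of dimension $k+1$ we choose:

- general $2$-spaces $U_1,\dots,U_g$, whose direct sum we call $U_0$;
- a general vector $\kappa_i\in U_a$ for each $i\in\Gamma_a$;
- a general vector $v_i\in U$ for each $i\in\Gamma$.

Using the product of the symmetric algebra, we define
$$K:=\langle v_i\kappa_i,\ i\in\Gamma\rangle,\qquad V:=\operatorname{Sym}^2U/K,\qquad A_i:=[v_iU],\qquad x_{ij}:=[v_iv_j].$$
Here brackets denote images in $V$. The space $v_iU$ is the tangent space at $v_i^2$ to the cone over the Veronese variety.

Dividing $U$ by some of the $v_i$, and deleting their indices, we obtain general data of the same kind. We call such data a *stage* if the quotient has dimension $u\ge u_0$. In each stage we keep the notation $U,\Gamma,K,V,A_i$. Thus
$$\dim U=u\le k+1,\qquad|\Gamma|=m-k-1+u\ge k+u,\qquad g=o(u).$$
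Passing from a stage to the next one by the index $i$ replaces $V$ by $V/A_i$.

By generality, any $u-2g$ of the $v_i$ are independent in $\bar U:=U/U_0$. Moreover, for each $l$, any $u-1$ of the $v_i$ are independent modulo $\kappa_l$.

**Lemma 5.1.** *In every stage the following hold.*

1. *The vectors $v_i\kappa_i$ are independent, and their multiples are the only products $xy$ lying in $K$.*
2. *The map $y\mapsto[v_iy]$ identifies $U/\langle\kappa_i\rangle$ with $A_i$, and $A_i\cap A_j=\langle x_{ij}\rangle\ne0$ for $i\ne j$.*
3. *$A_j\cap[\kappa_jU]=0$.*

*Proof.* Let $\delta:U_0U\to U_0\otimes\bar U$ be the map sending $yx$ to $y\otimes\bar x$, for $y\in U_0$.

(1) Let $\omega=\sum c_rv_r\kappa_r$. The component of $\delta(\omega)$ in $U_a\otimes\bar U$ is $\sum_{r\in\Gamma_a}c_r\kappa_r\otimes\bar v_r$. This tensor has rank $0$, $1$ or $2$ according as none, one or several of its coefficients are nonzero. Independence follows.

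Now let $\omega=xy\ne0$. Since $\omega$ vanishes in $\operatorname{Sym}^2\bar U$, we can assume $y\in U_0$. Each component of $\delta(\omega)$ then has rank at most one. Each nonzero component involves a single index $r$, with $\bar v_r$ proportional to $\bar x$. There is only one such index.

(2) The first assertion follows from (1). Let $v_iy-v_jx\in K$. By the argument of (1), the $v_r\kappa_r$ with $r\ne i,j$ stay independent in $\operatorname{Sym}^2(U/\langle v_i,v_j\rangle)$. Hence $v_i(y-c\kappa_i)=v_j(x-c'\kappa_j)$ for some scalars $c,c'$. Therefore $y\in\langle v_j,\kappa_i\rangle$.

(3) Let $v_jy-\kappa_jx=\sum c_rv_r\kappa_r$. Reducing modulo $U_0$ we find $y\in U_0$. Applying $\delta$, we obtain
$$y\otimes\bar v_j=\sum_{r\ne j}c_r\kappa_r\otimes\bar v_r\quad\text{in }\ (U_0/\langle\kappa_j\rangle)\otimes\bar U .$$
For each $a$, the vectors $\bar v_r$ with $r\in\Gamma_a\cup\{j\}$ are independent. Comparing components block by block gives $y\in\langle\kappa_j\rangle$. ∎

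In the initial stage the $A_i$ are therefore $m$ distinct and pairwise incident $k$-spaces. They span $V$, which has dimension $\binom{k+2}2-m$. Their completeness is a special case of the next statement, which is formulated so as to pass from one stage to the next.

**Theorem 5.2.** *In any stage, let $J\subset\Gamma$ and let $0\ne\varphi_i\in A_i$ for $i\in J$. Put $B=\langle\varphi_i,\ i\in J\rangle$ and $t=\dim B$. Assume that*
$$|\Gamma\smallsetminus J|\le2(u-1-t). \tag{5.1}$$
*Then $J=\Gamma$, and $B=A_j$ for some $j$.*

*Proof of theorem 1.4.* The lower bound is proposition 2.2. In the initial stage, let $E$ be a $k$-space meeting all the $A_i$, and choose $0\neq\varphi_i\in E\cap A_i$. Then (5.1) holds with $J=\Gamma$. So $E$ contains some $A_j$ and is equal to it. ∎

**Remark 5.3.** The more obvious choice $\kappa_i=v_i$ does not work. With that choice, $[wU]$ is a $k$-space meeting all the $A_l$ whenever $w$ is a general vector of some $\langle v_i,v_j\rangle$.

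## 6. Products of general vectors and the last stage

In the last stage, $u=u_0$, the number of indices is much larger than the dimension. We exploit this through the following count.

**Lemma 6.1.** *Consider a constructible family of subsets of $U$, each of codimension $\ge c>0$, with a parameter space of dimension $\le p$. Given finitely many general vectors of $U$, no member of the family contains more than $p/c$ of them.*

*Proof.* The $r$-tuples contained in some member form a set of dimension at most $p+r(u-c)$. This is less than $ru$ if $r>p/c$. ∎

In the next two lemmas, $U$ is any space of large dimension $u$, and the $v_i$ are finitely many general vectors of it.

**Lemma 6.2.** *Let $E\subset\mathbb C^2\otimes U$ be a subspace of dimension $\le3u/2$. There is a line $\ell\subset\mathbb C^2$ such that, for all but at most $5u$ indices $i$, the condition $\xi\otimes v_i\in E$ implies $\xi\in\ell$.*

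*Proof.* For $\xi\ne0$ let $E_\xi=\{v\mid\xi\otimes v\in E\}$. If $\xi,\xi'$ are independent, then $\dim E_\xi+\dim E_{\xi'}\le\dim E$. So $\dim E_\xi\le3u/4$ for all $\xi$ outside one line $\ell$.

The union of the $E_\xi$ of dimension $\le 3u/4$ has codimension at least $u/4-1$. The space $E$ depends on at most $u^2$ parameters. Now we apply lemma 6.1. ∎

**Lemma 6.3.** *Let $w_i\in U$, $i\in J$, be arbitrary vectors. Assume that $E=\langle v_iw_i,\ i\in J\rangle\subset\operatorname{Sym}^2U$ has dimension $\le5u/4$. Then there is $w\in U$ such that $w_i\in\langle w\rangle$ for all but $O(u)$ indices $i\in J$.*

*Proof.* Let $T(v,w):=\{x\in U\mid xw\in E+vU\}$, and consider the constructible set
$$\{(v,w)\mid vw\in E,\ \dim T(v,w)\le3u/4\}.$$
A tangent vector $(\dot v,\dot w)$ to a smooth stratum of this set satisfies $\dot vw+v\dot w\in E$. Hence $\dot v\in T(v,w)$. By generic smoothness, the projection of the set to the first factor has dimension at most $3u/4$.

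Being spanned by products, $E$ depends on $O(u^2)$ parameters. By lemma 6.1, after discarding $O(u)$ indices, we can assume $\dim T(v_i,w_i)>3u/4$ for all $i$.

Any $\binom{u+1}2$ of the squares $v_i^2$ are independent. So at most $\dim E$ of the $w_i$ are nonzero multiples of $v_i$, and we discard these indices too. The indices with $w_i=0$ satisfy the conclusion. For each of the others, $v_i$ and $w_i$ span a line $\ell_i$ in $\mathbb P(U)$.

Suppose that $\ell_i$ and $\ell_j$ are skew. The image of $E$ in $\operatorname{Sym}^2(U/\langle v_i,v_j\rangle)$ contains the images of $w_iT(v_i,w_i)$ and of $w_jT(v_j,w_j)$. Each of these has dimension $>3u/4-2$, and they intersect in dimension at most one. This contradicts $\dim E\le5u/4$.

So the lines meet pairwise. We can assume that at least four indices remain. Then the lines are not coplanar, and so they pass through a common point $\langle w\rangle$. With at most one exception we can write $w_i=\lambda_iw+\mu_iv_i$. If $\mu_i\ne0$, then $v_i^2\in E+wU$. This happens for at most $9u/4$ indices. ∎

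We return to the data of section 5, in the last stage. Let $W=U_0+\langle w\rangle$, where $w\in U$ is arbitrary. We fix an ordered basis $(e_\beta)$ of $W$, made of bases of the $U_a$ and, if $w\notin U_0$, of $w$. We put $\Gamma(\beta)=\Gamma_a$ if $e_\beta\in U_a$, and $\Gamma(\beta)=\emptyset$ for the extra vector.

Let $y_\beta$ denote the coordinates of $y\in W$. The rule $[yx]\mapsto y_\beta\,x$ defines a linear map
$$p_\beta:[WU]\longrightarrow U\big/\big(W+\langle v_r,\ r\in\Gamma(\beta)\rangle\big).$$
Indeed it is a component of the natural map $WU\to W\otimes(U/W)$, followed by a quotient which kills the image of every $v_r\kappa_r$. This is the purpose of the blocks: the maps $p_\beta$ let us forget $K$ at the cost of only $o(u)$ dimensions.

**Lemma 6.4.** *Let $I\subset\Gamma$, let $y_i\in W\smallsetminus\langle\kappa_i\rangle$ for $i\in I$, and let $\theta\ge1$. Assume that, for each $\beta$, at most $\theta u$ indices $i\in I\smallsetminus\Gamma(\beta)$ have $y_{i\beta}\ne0$. Then*
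$$\dim\langle[v_iy_i],\ i\in I\rangle\ge\frac{|I|}{2\theta}-(2g+1).$$

*Proof.* Put $i$ in $I_\beta$ if $\beta$ is the first index such that $i\notin\Gamma(\beta)$ and $y_{i\beta}\ne0$. Put $i$ in $I_\infty$ if there is no such index. For $i\in I_\beta$ the vector $[v_iy_i]$ is killed by all $p_{\beta'}$ with $\beta'<\beta$. For $i\in I_\infty$ it is killed by all of them. So the dimension in question is at least
$$\dim\langle[v_iy_i],\ i\in I_\infty\rangle+\sum_\beta\dim\langle p_\beta[v_iy_i],\ i\in I_\beta\rangle .$$

If $i\in I_\infty\cap\Gamma_a$, then $y_i$ and $\kappa_i$ form a basis of $U_a$. The $\bar v_i$ of a block are independent, so applying $\delta$ shows that the first term is $|I_\infty|$.

Modulo $U_0+\langle v_r,\ r\in\Gamma(\beta)\rangle$, any $u-3g\ge u/2$ of the other $v_i$ are independent. Dividing by $w$ lowers a dimension by at most one. So the term of index $\beta$ is at least
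$$\min(|I_\beta|,u/2)-1\ge|I_\beta|/2\theta-1 .$$
There are at most $2g+1$ such terms. ∎

**Proposition 6.5.** *Theorem 5.2 holds in the last stage.*

*Proof.* By (5.1) we have $t<u$ and
$$|J|\ge|\Gamma|-2(u-1)=m-k+1-u\ge m/3 .$$
Hence $|J|/u\to\infty$ as $k\to\infty$. We write $\varphi_i=[v_iw_i]$, with $w_i\notin\langle\kappa_i\rangle$.

Since $K\subset U_0U$, there is a quotient map $V\to\operatorname{Sym}^2\bar U$. We apply lemma 6.3 in $\bar U$ to the image of $B$. It gives a space $W=U_0+\langle w\rangle$ such that
$$I:=\{i\in J\mid w_i\in W\}$$
has at least $|J|-O(u)$ elements.

Next we use lemma 6.4 with $y_i=w_i$ and $\theta=|I|/4u$. Its conclusion would give $t\ge2u-2g-1>u$, so its hypothesis fails. Hence there is $\beta$ such that
$$I_1:=\{i\in I\smallsetminus\Gamma(\beta)\mid w_{i\beta}\ne0\}$$
has more than $|I|/4$ elements. After rescaling we can assume $w_{i\beta}=1$ for $i\in I_1$.

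Let $\beta'\ne\beta$, and let $L=W+\langle v_r,\ r\in\Gamma(\beta)\cup\Gamma(\beta')\rangle$. The pair $(p_\beta,p_{\beta'})$ induces a map $[WU]\to\mathbb C^2\otimes(U/L)$. Let $E\subset\mathbb C^2\otimes U$ be the inverse image of the image of $B\cap[WU]$. Then $\dim E<u+2\dim L\le3u/2$, and
$$(1,w_{i\beta'})\otimes v_i\in E\qquad\text{for all }i\in I_1 .$$
By lemma 6.2 there is a scalar $\lambda_{\beta'}$ such that $w_{i\beta'}=\lambda_{\beta'}$ for all but at most $5u$ indices $i\in I_1$.

Put $w'=e_\beta+\sum_{\beta'\ne\beta}\lambda_{\beta'}e_{\beta'}$, and $y_i=w_i-w'$ for $i\in I_1$. Each coordinate of $y_i$ is nonzero for at most $5u$ indices. Moreover the vectors $[v_iy_i]$ lie in $B+[w'U]$, which has dimension $<2u$. By lemma 6.4 with $\theta=5$, only $O(u)$ indices $i\in I_1$ have $y_i\notin\langle\kappa_i\rangle$. Thus $\varphi_i=[v_iw']$ for at least $u$ indices, and therefore
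$$[w'U]\subset B .$$

Since $t<u$, the space $w'U$ meets $K$. By lemma 5.1(1) the intersection is a line, and $w'$ is proportional to some $v_j$ or to some $\kappa_j$. Hence $t=u-1$ and $B=[w'U]$. Now (5.1) gives $J=\Gamma$, so that $B$ meets $A_j$. Lemma 5.1(3) excludes $\kappa_j$, and we conclude that $B=A_j$. ∎

## 7. Configurations of minimal cardinality via successive projections

*Proof of theorem 5.2.* We argue by induction on $u$, starting from proposition 6.5. Let $u>u_0$. By (5.1) and $|\Gamma|\ge2u-1$ we have
$$t\le u-1,\qquad|J|>2t .$$
For $i\in J$ we put
$$J_i:=\{l\in J\smallsetminus\{i\}\mid\varphi_l\in\langle x_{il}\rangle\}.$$
The space $B\cap A_i$ contains $\varphi_i$ and the vectors $x_{il}$, $l\in J_i$. Any $u-1$ of the $x_{il}$ form a basis of $A_i$. So if $|J_i|\ge u-1$ for some $i$, then $B=A_i$, and (5.1) gives $J=\Gamma$. We can therefore assume $|J_i|<u-1$ for all $i$.

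We say that $i$ is *matched* if $J_i=\{l\}$ and $\varphi_i\in\langle x_{il}\rangle$ for some $l$. Suppose that all indices of $J$ are matched. Then $J$ splits into more than $t$ disjoint pairs $\{i,l\}$, with $x_{il}\in B$. The products $\bar v_i\bar v_l$ are general points of an irreducible variety spanning $\operatorname{Sym}^2\bar U$. So any $t+1\le u$ of them are independent, which contradicts $\dim B=t$. Hence some index is not matched.

Let $i$ be any index of $J$ which is not matched. Put $d=|J_i|$ and $f=\dim(B\cap A_i)$. We have $f\ge\max(1,d)$, and $f\ge2$ if $d=1$. In every case
$$d\le2f-2 .$$
Now we pass to the next stage $V/A_i$. For $l\in J':=J\smallsetminus(J_i\cup\{i\})$ the image of $\varphi_l$ is not zero, by lemma 5.1(2). These images span a space of dimension $t'\le t-f$. The number of indices of $\Gamma\smallsetminus\{i\}$ outside $J'$ is
$$|\Gamma\smallsetminus J|+d\le2(u-1-t)+2f-2\le2(u-2-t').$$
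This is condition (5.1) in the next stage.

By induction $J'=\Gamma\smallsetminus\{i\}$, and the images of the $\varphi_l$, $l\in J'$, span the image of some $A_j$ with $j\ne i$. In particular $J=\Gamma$. By lemma 5.1(2), applied in both stages,
$$\varphi_l=\big[v_l(\alpha_lv_j+\beta_lv_i)\big],\qquad\alpha_l\ne0,\qquad\text{for all }l\ne i,j. \tag{7.1}$$

It remains to show that the $\beta_l$ vanish. Suppose that $l\ne i,j$ is matched. By (7.1) and the general position of the $v_r$ modulo $\kappa_l$, its partner must be $j$. Then $\varphi_j\in\langle x_{jl}\rangle$, which holds for at most one $l$. So there is an index $i'\ne i,j$ which is not matched.

Repeating the argument with $i'$, we find $j'\ne i'$ such that, for $l\notin\{i,j,i',j'\}$,
$$\alpha_lv_j+\beta_lv_i\equiv\alpha'_lv_{j'}+\beta'_lv_{i'}\pmod{\kappa_l}.$$
Since $\alpha_l\ne0$, general position forces $j\in\{i',j'\}$, that is $j'=j$. Since $i\notin\{i',j\}$, it then forces $\beta_l=0$. Thus $B$ contains $x_{jl}$ for at least $|\Gamma|-3\ge u-1$ indices $l$. Hence $B=A_j$. ∎

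This completes the proof of theorem 1.4.

*Concluding remarks.* The value $2n+3$ is also the minimum for planes, where it is attained by the Fano configuration of [O]. Our construction needs $n$ to be large, and we have not estimated the threshold. It is natural to expect that $2n+3$ is the minimum for every $n\ge2$.

At the other end, theorem 1.3 is asymptotic. We do not know whether the error factor of theorem 1.5 can be dropped, nor whether the configurations of section 3 are the largest ones for large $n$.

Finally, theorem 3.2 shows that the families attached to graph curves in [KV] do not have maximal cardinality for any genus at least $7$. Whether they are complete is not decided here. Theorem 1.4 shows that, for large genus, Morin configurations with the same number of members do exist in the same ambient space.
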